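\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Great webs of hyperbolic knots are not covered by Scharlemann cycles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic knot in $S^3$ with a reducible surgery would give rise to a great web in the sense of Gordon and Luecke. We show that such a web must have a vertex lying on no Scharlemann cycle. The main step is combinatorial: a web of any size whose vertices all lie on Scharlemann cycles contains a family of parallel edges that carries every label.

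This is a partial result towards the Cabling Conjecture, which we do not settle. An example shows that the combinatorial step fails without its hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The only known reducible surgeries on nontrivial knots in $S^3$ are those on cable knots, torus knots included, along the slope of the cabling annulus. The Cabling Conjecture of Gonz\'alez-Acu\~na and Short~\cite{GS} asserts that there are no others. It holds for torus knots~\cite{Moser} and satellite knots~\cite{Sch}, so it amounts to the statement that a hyperbolic knot has no reducible surgery. This is known, for example, for alternating knots~\cite{MT}, for strongly invertible knots~\cite{EM}, when the surgery is a sum of lens spaces~\cite{Greene}, and for knots of bridge number at most five~\cite{Grove}.

Gordon and Luecke show that a reducible surgery on a hyperbolic knot produces a labelled planar graph called a \emph{great web}~\cite{GL89}. The web contains \emph{Scharlemann cycles}, and their common length $l$ is the order of a lens space summand of the surgery. Hoffman~\cite{Hoffman} restricts the other cycles that a web can contain. Zufelt~\cite{Zufelt} shows that the number $v$ of vertices of the web is a multiple of $l$ and that $v\neq l$. In other words, one Scharlemann cycle cannot account for all the vertices. We show that no number of Scharlemann cycles can.

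\begin{theorem}\label{thm:main}
Suppose that a hyperbolic knot in $S^3$ has a reducible surgery, and let $\Lambda$ be a great web for it. Then at least $l$ vertices of $\Lambda$ lie on no Scharlemann cycle.
\end{theorem}

Call a web \emph{covered} if each of its vertices lies on a Scharlemann cycle. The other terms used below are defined in Section~\ref{sec:webs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A covered web contains a full quota by Proposition~\ref{prop:quota}. By Proposition~\ref{prop:noquota}, $\Lambda$ contains none. Hence some vertex lies on no Scharlemann cycle. Distinct Scharlemann cycles have no vertex in common, each has $l$ vertices, and $l$ divides $v$ by~\cite[Section 3]{Zufelt}. So the number of vertices on no Scharlemann cycle is a positive multiple of $l$.
\end{proof}

Theorem~\ref{thm:main} falls short of the Cabling Conjecture, since we cannot rule out webs that are not covered. A positive answer to the following question would complete the proof.

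\begin{question}\label{q:main}
Does every great web arising from a reducible surgery contain a full quota?
\end{question}

In Section~\ref{sec:webs} we recall the facts about webs that we use. The new argument is in Section~\ref{sec:quota}. There we
\begin{itemize}
\item encode a covered web as a word whose letters cancel in pairs,
\item show that every cancellation takes place at a descent of the word, and
\item follow the midpoints of the descents to find one that cancels completely without meeting any other.
\end{itemize}
In Section~\ref{sec:band} we give the band sum argument that excludes a full quota. Finally, in Section~\ref{sec:example} we exhibit an abstract web that is not covered and has no full quota.

\section{Great webs}\label{sec:webs}

We follow the setup of~\cite[Section 2]{Zufelt}; see also~\cite{Gordon}. Let $K\subset S^3$ be a hyperbolic knot with exterior $X$, and suppose that $Y=S^3_r(K)$ is reducible. Then $r$ is a nonzero integer~\cite{Gabai,GL87}. Let $K^*\subset Y$ be the dual knot. Choose an essential sphere $\widehat P\subset Y$ meeting $K^*$ in the least possible number $n$ of points, and put $P=\widehat P\cap X$.

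The surface $P$ is incompressible. As $r\ne0$, the sphere $\widehat P$ separates, so $n=2k$ is even. As $K$ is hyperbolic, $n\geq4$. Number the components of $\partial P$ by $1,\dots,n$ in order along $\partial X$.

Thin position gives a sphere $\widehat Q\subset S^3$ transverse to $K$ such that $Q=\widehat Q\cap X$ meets $P$ in arcs and circles, with no arc boundary parallel in either surface. Since $P$ is incompressible, we may also assume that no circle of $P\cap Q$ bounds a disk in $Q$. The arcs are the edges of a graph $G_Q\subset\widehat Q$ whose vertices are the disks of $\widehat Q\cap N(K)$. Each end of an edge is labelled by the component of $\partial P$ on which it lies. Around a vertex the labels $1,\dots,n$ occur once each, in order, and the direction is the sign of the vertex. An edge between vertices of the same sign joins labels of opposite parity.

An \emph{$x$-cycle} is a cycle on vertices of one sign that leaves each of its vertices through the label $x$. It is \emph{great} if it bounds a disk containing only vertices of that sign. It is a \emph{Scharlemann cycle} if it bounds a face. A \emph{great web} consists of a disk in $\widehat Q$ containing at least one vertex, together with all the vertices and edges in that disk, such that the vertices have one sign and at most $n-2$ edge ends lead out of the disk. These ends are called \emph{ghosts}. We use three results.
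\begin{itemize}
\item $G_Q$ contains a great web~\cite{GL89}.
\item All Scharlemann cycles of $G_Q$ have the same pair of labels and the same length $l\geq2$~\cite{GL96}.
\item Every great $x$-cycle of $G_Q$ is a Scharlemann cycle~\cite{Hoffman}.
\end{itemize}

Renumber so that the labels of the Scharlemann cycles are $n$ and $1$, and call $2,\dots,n-1$ the \emph{regular} labels. If a web had no ghost with label $x$, then following $x$-edges would lead to a great $x$-cycle. So every regular label has a ghost, and this accounts for all $n-2$ ghosts.

Thus, after a reflection if necessary, a great web is an \emph{abstract web}. By this we mean a graph in a disk, with the labels $1,\dots,n$ in counterclockwise order around each vertex and with ghosts running to the boundary of the disk, such that
\begin{itemize}
\item[(W1)] every edge joins labels of opposite parity,
\item[(W2)] each regular label has exactly one ghost, and the labels $1$ and $n$ have none, and
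\item[(W3)] there is no $x$-cycle with $x$ regular.
\end{itemize}
An abstract web is \emph{covered} if the corner $(n,1)$ of every vertex lies in a face bounded by a Scharlemann cycle of length at least two. A \emph{full quota} is a family of edges $e_1,\dots,e_k$ such that $e_i$ joins the labels $i$ and $n+1-i$, and $e_i$ and $e_{i+1}$ cobound a bigon face for each $i<k$.

\section{A covered web contains a full quota}\label{sec:quota}

\begin{proposition}\label{prop:quota}
For even $n\geq4$, every covered abstract web contains a full quota.
\end{proposition}

The proof follows Lemmas~\ref{lem:word}, \ref{lem:drop} and~\ref{lem:types} below. Fix a covered abstract web $\Lambda$.

A \emph{block} is the union of a Scharlemann cycle, its vertices, and the face it bounds. The blocks are disjoint disks. They contain every vertex, and every edge with a label $1$ or $n$. Going counterclockwise around a block of length $l$, the remaining edge ends spell the cyclic word $(2,3,\dots,n-1)^l$. We call these edge ends \emph{letters} and identify each with its label when convenient.

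\begin{lemma}\label{lem:word}
The letters of $\Lambda$ can be arranged in a word $W$ with the following properties.
\begin{enumerate}
\item $W$ is obtained from the word $(2,\dots,n-1)^l$ of one block, the \emph{root}, by inserting the words $(2,\dots,n-1)^l$ of the other blocks one at a time. Each is inserted immediately after a letter already present, and no letter is used twice in this way.
\item The edges outside the blocks pair up the letters other than the ghosts. No two pairs cross, and no ghost lies between the two letters of a pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Start at any vertex and follow $2$-edges. By (W2) and (W3), this path ends at the vertex carrying the $2$-ghost. Call its length the \emph{depth} of the starting vertex. The root is the block containing the $2$-ghost.

In each other block $\sigma$ choose a vertex $u_\sigma$ of least depth, and let $t_\sigma$ be its $2$-edge. This edge ends on a block containing a vertex of smaller depth, which we call the parent of $\sigma$. So the edges $t_\sigma$ join the blocks into a tree.

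Draw an arc parallel to $t_\sigma$, from the point of the parent just after the end of $t_\sigma$ to the point of $\sigma$ just before the label $2$ of $u_\sigma$. These two points are on the same side of $t_\sigma$ because all labels run counterclockwise. The blocks and thin neighborhoods of these arcs form a disk $D$. Let $W$ be the word read counterclockwise along $\partial D$, starting at the $2$-ghost. Then (1) holds, with the word of $\sigma$ inserted after the letter at which $t_\sigma$ meets the parent.

The edges outside the blocks and the ghosts are disjoint arcs in the annulus outside $D$, and each ghost crosses this annulus. Cutting along the $2$-ghost gives (2).
\end{proof}

Add an unpaired letter $1$ at the front of $W$ and an unpaired letter $n$ at the end. A \emph{gap} is the space between two consecutive letters. If these letters are $L$ and $R$, from left to right, define the \emph{drop} and the \emph{tilt} of the gap by
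\[
m=L-R+1,\qquad \tau=L+R-(n+1).
\]
There are four kinds of gaps.
\begin{itemize}
\item A gap is \emph{opening} if a block was inserted after $L$. Then $R=2$, so $m>0$ and $\tau\le0$.
\item A gap is \emph{closing} if it is not opening and $L$ is the last letter of a block other than the root. Then $L=n-1$ and $2\le R\le n$, so $m\geq 0$ and $\tau\geq0$. Here $m=0$ only if $R$ is the added letter $n$.
\item A gap is a \emph{seam} if it is not opening, $L=n-1$, and $L$ is not the last letter of its block. Then $R=2$, so $m=n-2$ and $\tau=0$. A seam runs along a corner $(n-1,n)$, an edge of a Scharlemann cycle, and a corner $(1,2)$.
\item Every other gap is \emph{plain} and has $m=0$. A plain gap between two letters of $W$ is a corner $(L,L+1)$ of a vertex.
\end{itemize}

Now cancel the pairs one at a time, always removing two paired letters that are currently adjacent. By Lemma~\ref{lem:word}(2) we can continue until only the unpaired letters remain.

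A cancellation at a gap $g$ merges it with its left and right neighbors $g_-$ and $g_+$ into a single gap $g'$. We mark drops and tilts with the same decorations. Directly from the definitions,
\begin{align}
m'&=m_-+m_++(m-2), & \tau'&=\tau+m_--m_+,\label{eq:new}\\
\tau_--\tau&=m_-+(m-2), & \tau-\tau_+&=m_++(m-2).\label{eq:old}
\end{align}

\begin{lemma}\label{lem:drop}
Every cancellation takes place at a gap with $m\geq2$, and all drops remain nonnegative. After the last cancellation all drops are zero.
\end{lemma}

\begin{proof}
We induct on the number of cancellations. Suppose that the next one takes place at a gap $g$ with letters $L$ and $R$. Its drop $m$ is nonnegative by induction and even by (W1).

Let $f_1,\dots,f_j$ be the outermost pairs already cancelled between $L$ and $R$. Let $g_0,\dots,g_j$ be the original gaps between $L$ and $R$ that lie inside none of them. Write $m(f_i)\geq2$ for the drop at which $f_i$ was cancelled. Then
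\[
m=\sum_{i=0}^j m(g_i)+\sum_{i=1}^j\bigl(m(f_i)-2\bigr).
\]
Suppose $m=0$. Then every $g_i$ has drop zero and is therefore plain, and every $f_i$ has drop two. It follows that every $g_i$ is a corner $(L,L+1)$. The edges $f_1,\dots,f_j$ and the edge joining $L$ to $R$ then form a closed path that leaves each vertex through the label $L$. As $L$ is regular, this contradicts (W3). So $m\geq2$, and $m'\geq0$ by~\eqref{eq:new}.

By (W2) the final word has $n$ letters. It starts with $1$, ends with $n$, and rises by at most one at each step. So it is $1,2,\dots,n$.
\end{proof}

Call a gap \emph{marked} if it is an opening gap, a closing gap, a seam, or the result of a cancellation. Unmarked gaps have drop zero, so cancellations occur only at marked gaps. Call a marked gap \emph{pure} if it is a seam, or if it results from a cancellation at a pure gap with both neighbors unmarked.

A pure gap that has undergone $j$ cancellations has letters $n-1-j$ and $2+j$. So it has tilt zero and drop $n-2-2j$. Suppose that a cancellation takes place at a pure gap of drop two, so that $j=k-2$. The edge of the Scharlemann cycle in the original seam is then followed by $k-1$ edges with labels $(n-1,2),\dots,(k+1,k)$. Consecutive edges of this family cobound bigons, because the corners between them are those of the seam or are plain gaps. This is a full quota. Hence:
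\begin{itemize}
\item[$(\ast)$] If $\Lambda$ has no full quota, then every pure gap has drop at least two, and no cancellation takes place at a pure gap of drop two.
\end{itemize}

\begin{lemma}\label{lem:types}
Suppose that $\Lambda$ has no full quota. Give the pure gaps the type $\circ$. At every stage, the other marked gaps can be given types $-$ and $+$ so that
\begin{enumerate}
\item gaps of type $-$ have $\tau\leq0$, and gaps of type $+$ have $\tau\geq0$, and
\item in the list of types read from left to right, with an extra $-$ at the front and an extra $+$ at the end, no $-$ is immediately followed by a $+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially, give opening gaps type $-$ and closing gaps type $+$. Then (1) holds. Every block has length at least two. So after the first letter of a block there is a further marked gap, and the first of these is a seam or an opening gap. This gives (2).

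Consider a cancellation at $g$. If $g_-$ and $g_+$ are both unmarked, then $\tau'=\tau$ by~\eqref{eq:new}, and we give $g'$ the type of $g$.

Otherwise, let $a$ and $b$ be the leftmost and rightmost marked gaps among $g_-,g,g_+$. Then $a\neq b$ and $g'$ is not pure. Since $m\geq2$ and unmarked gaps have drop zero, \eqref{eq:new} and~\eqref{eq:old} give
\begin{equation}\label{eq:between}
\tau(a)\geq\tau'\geq\tau(b).
\end{equation}
If $a$ has type $+$ and $\tau'\geq0$, give $g'$ type $+$. Condition (2) persists, since the entry preceding $g'$ is the one that preceded $a$. Failing that, if $b$ has type $-$ and $\tau'\leq0$, give $g'$ type $-$. Condition (2) persists, since the entry following $g'$ is the one that followed $b$.

Suppose that neither rule applies. If $\tau'>0$, then $a$ has type $+$ by~\eqref{eq:between}, and the first rule would apply. If $\tau'<0$, the second would apply. So $\tau'=0$, the type of $a$ is not $+$, and the type of $b$ is not $-$. By (1) and~\eqref{eq:between}, $\tau(a)=\tau(b)=0$.

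Now~\eqref{eq:old} forces $m=2$ and forces each marked neighbor of $g$ to have drop zero. By $(\ast)$, none of the marked gaps among $g_-,g,g_+$ is pure. Their types therefore form a string of signs beginning with $-$ and ending with $+$. This contradicts (2) at the previous stage.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quota}]
Suppose that there is no full quota, and perform all the cancellations. The list in Lemma~\ref{lem:types} begins with $-$ and ends with $+$, and no $-$ is immediately followed by a $+$. So it contains a $\circ$. This pure gap has drop at least two by $(\ast)$, contradicting Lemma~\ref{lem:drop}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:drop} is a form of the standard argument that finds Scharlemann cycles in a web; see~\cite{Gordon}. Lemma~\ref{lem:types} is analogous to the familiar model of sticky particles on a line, with the drop as mass and the tilt as velocity. Two neighbors collide only if the left one is at least as fast as the right one, and they move on with an intermediate velocity.
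\end{remark}

\section{A full quota does not occur for a hyperbolic knot}\label{sec:band}

We do not claim the argument of this section as new. Using the circle that links a band together with Gabai's work goes back to Thompson~\cite{Thompson}. Long parallel families in webs are treated in~\cite{Zufelt}, in part following Gordon and Luecke. We give the details for completeness, using two results.
\begin{itemize}
\item The $0$-surgery on a nontrivial knot in $S^3$ is irreducible~\cite[Corollary 8.3]{Gabai}.
\item If a knot in a solid torus does not lie in a ball and has a reducible surgery, then it is cabled~\cite{Sch}.
\end{itemize}

\begin{proposition}\label{prop:noquota}
In the setting of Section~\ref{sec:webs}, a great web contains no full quota.
\end{proposition}

\begin{proof}
Suppose that $e_1,\dots,e_k$ is a full quota. Extend its edges and bigons radially in $N(K^*)$. The bigons then form an embedded band in $Y$ whose ends are $e_1$ and $e_k$. Its sides are the arcs of $K^*$ from $1$ to $k$ and from $k+1$ to $n$.

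Let $J_0$ be the union of $e_1$ and the arc of $K^*$ from $n$ to $1$. Let $J_1$ be the union of $e_k$ and the arc of $K^*$ from $k$ to $k+1$. Both knots can be pushed off $\widehat P$. So the exterior $E$ of $J_0\cup J_1$ in $Y$ contains a sphere $S$ that bounds no ball in $E$.

Let $d\subset\widehat P$ be a small disk neighborhood of $e_1$ together with the disks of $\widehat P\cap N(K^*)$ numbered $1$ and $n$. Put $c=\partial d\subset P$. We first show that $c$ is unknotted in $S^3$.

Let $X'$ be the result of surgery on $c\subset X$ along the framing given by $P$. In $X'$ the pair of pants $d\cap X$ is capped off to an annulus $A$, whose boundary consists of two curves of slope $r$. Cutting $X'$ along $A$ amounts to removing $N(K^*\cup d)$ from $Y$ and attaching a $2$-handle along $c$. The result is the exterior of the link obtained from $K^*$ by surgery along the arc $e_1$. Retracting the band isotopes this link to $J_0\cup J_1$. So $X'$ cut along $A$ is $E$, and we may regard $S$ as a sphere in $X'\setminus A$.

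Fill $X'$ along the meridian of $K$. This gives a manifold $Z$ obtained by surgery on $c\subset S^3$. As $r$ is an integer, the curves of $\partial A$ are longitudes of the filling solid torus. They cobound an annulus in it, which closes $A$ up to a surface $T$. Since $E$ is connected, $T$ is nonseparating. Hence $Z$ is the $0$-surgery on $c$.

Suppose that $S$ bounds a ball in $Z$. The ball cannot contain the nonseparating surface $T$, so it is disjoint from $T$. It is then also disjoint from the filling solid torus, which is connected, misses $S$, and meets $T$. So the ball lies in $E$, a contradiction. Thus $Z$ is reducible, and $c$ is unknotted.

Therefore $K$ lies in the solid torus $V=S^3\setminus N(c)$. It does not lie in a ball in $V$. Otherwise $c$ would be null-homotopic in $X$, whereas $c$ is essential in the incompressible surface $P$. The $r$-surgery on $K\subset V$ is $Y\setminus N(c)$. This is reducible, because $c$ bounds the disk $d$ in $Y$ and $Y\neq S^3$. So $K$ is cabled in $V$. In $S^3$ it is then a cable knot, a torus knot, or the unknot, and none of these is hyperbolic.
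\end{proof}

\section{An abstract web that is not covered}\label{sec:example}

The hypothesis of Proposition~\ref{prop:quota} is used in the first step of Lemma~\ref{lem:types}. A vertex on no Scharlemann cycle may contribute an opening gap and a closing gap with no seam between them. The conclusion can then fail, even when $l$ divides $v$.

\begin{example}
Let $n=6$ and take four vertices $A,B,C,D$. Write $A_x$ for the edge end labelled $x$ at $A$, and so on. Let $A_6C_1$ and $C_6A_1$ form a Scharlemann cycle. Arrange the other edge ends in the order
\[
A_2\;B_1B_2B_3B_4B_5B_6\;A_3A_4\;D_1D_2D_3D_4D_5D_6\;A_5\;C_2C_3C_4C_5,
\]
and join them by the noncrossing edges
\[
A_2B_1,\quad B_6A_3,\quad A_4D_1,\quad B_5D_2,\quad B_4D_3,\quad D_6A_5,\quad D_5C_2,\quad D_4C_3.
\]
The ghosts are $B_2,B_3,C_4,C_5$. The $2$-edges and $3$-edges lead from every vertex to $B$, and the $4$-edges and $5$-edges lead to $C$. So this is an abstract web with $l=2$ and $v=4$. No two vertices are joined by three edges, so there is no full quota.
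\end{example}

\begin{remark}
This web does not arise from a surgery, because its edges cannot be drawn on the sphere $\widehat P$. There the Scharlemann cycle gives a closed curve. The path formed by $B_1A_2$, $D_2B_5$ and $A_5D_6$ does not cross this curve, which forces $A$ and $C$ to separate $B$ from $D$ along $K$. With this cyclic order, the closed curve formed by $B_5D_2$ and $D_5C_2$ separates the edge $A_2B_1$ from the edge $A_5D_6$. But these two edges are joined through the Scharlemann cycle.

The proof of Proposition~\ref{prop:quota} makes no use of the way the edges lie in $\widehat P$. The example shows that a positive answer to Question~\ref{q:main} would need information beyond (W1)--(W3) and the divisibility of $v$.
\end{remark}

\end{document}
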